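\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\tow}{\mathfrak{t}}
\newcommand{\dis}{\mathfrak{h}}
\newcommand{\bou}{\mathfrak{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\title{Compact weakly Whyburn spaces and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
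We construct in $\mathrm{ZFC}$ a compact pseudoradial space that is not weakly Whyburn. Such a space had been obtained by Dow from $\diamondsuit$. Our example is the limit of an inverse sequence of compact weakly Whyburn spaces, so the weak Whyburn property is not countably productive among compact spaces. We also show that $\diamondsuit^*$ gives a compact weakly Whyburn space whose square is not weakly Whyburn. This is a consistent negative solution to a problem recorded by Bella, Costantini and Spadaro.
\end{abstract}

\maketitle

\section{Introduction}

Every space in this paper is Hausdorff.

A space is \emph{pseudoradial} if each non-closed set $A$ contains a transfinite sequence that converges to a point outside $A$. It is \emph{almost radial} if the sequence can always be taken \emph{thin}, which means that its limit is not in the closure of any proper initial segment. Another way of leaving a non-closed set one point at a time was proposed by Simon \cite{simon-wap}, under the name of weak approximation by points.

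\begin{defi}
A space $X$ is \emph{weakly Whyburn} if for every non-closed $A\subset X$ there is $B\subset A$ such that $\overline{B}\setminus A$ has exactly one point.
\end{defi}

This property passes to closed subspaces. Sequential spaces have it, and so do regular scattered spaces \cite[Theorem 2.7]{tka-yash}. The basic results for compact spaces are due to Bella. Recall that a space is \emph{semiradial} if, whenever a set $A$ has a subset of size at most $\kappa$ whose closure is not contained in $A$, some sequence in $A$ of length at most $\kappa$ converges to a point outside $A$.

\begin{thm}\cite{bella}\label{thm-bella}
\begin{enumerate}[label=(\alph*)]
\item Compact weakly Whyburn spaces are pseudoradial.
\item The product of a compact semiradial space and a compact weakly Whyburn space is weakly Whyburn.
\end{enumerate}
\end{thm}

Dow \cite{dow} used $\diamondsuit$ to show that the converse of (a) can fail. As far as we know, no example has been found without additional axioms. Our first result provides one.

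\begin{thm}\label{thm-zfc}
There is a separable, zero-dimensional, compact, almost radial space that is not weakly Whyburn.
\end{thm}

Compactness is essential in (b), since the product of a countable weakly Whyburn space and a convergent sequence need not be weakly Whyburn \cite{bella-yash}. It has remained unknown whether semiradiality is needed. Bella, Costantini and Spadaro \cite{bcs} point out that no counterexample to the following question was known.

\begin{ques}\label{main-question}
Is the product of two compact weakly Whyburn spaces weakly Whyburn?
\end{ques}

We give a negative answer in $\mathrm{ZFC}$ for countably many factors, and a consistent negative answer for two factors.

\begin{thm}\label{thm-countable}
There is a compact weakly Whyburn space $K$ such that $K^\omega$ is not weakly Whyburn.
\end{thm}

\begin{thm}\label{thm-square}
$\diamondsuit^*$ implies that there is a compact weakly Whyburn space $K$ such that $K^2$ is not weakly Whyburn.
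\end{thm}

We do not know whether the hypothesis of Theorem \ref{thm-square} can be removed.

The main idea comes from Bella, Dow and Hern\'andez-Guti\'errez \cite{bdh}. Assuming $\bou=\cont$, they keep copies of $\omega_1$ from converging to a given point by acting on the countable sets of type $\omega^2+1$ that every such copy contains. For each of these sets they adjoin a new clopen set, the union of small neighborhoods of the terms of a diagonal sequence. The neighborhoods are chosen so as to respect a list of sequences that must stay convergent. Their construction uses Koszmider's $\T$-algebras \cite{kosz}; see also \cite{dow-shelah}.

We make two changes. First, each such union is made to map onto the whole space under construction. A closed set that accumulates at the distinguished point then contains other points of the same kind. Second, the steps of the recursion are spread over a base tree, so that each one interacts with fewer than $\dis$ earlier steps. This removes the assumption $\bou=\cont$. Trees were used for a similar purpose by Balcar and Vojt\'a\v s \cite{balcar-vojtas} and by Shelah \cite{shelah}. Replacing points by spaces goes back to Fedorchuk's resolutions, and points are replaced by tower spaces in \cite{cds}. The way in which the two factors for Theorem \ref{thm-square} share a clopen algebra is reminiscent of Simon's compact Fr\'echet space with a non-Fr\'echet square \cite{simon-square}.

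\section{Resolutions of a tower}\label{section-tower}

We refer to \cite{blass} for the cardinals $\tow\leq\dis\leq\bou\leq\cont$. The first two are regular and uncountable. ``Almost all'' means all but finitely many, and sequences have length $\omega$ unless they are called thin.

A set $A\subset X$ is \emph{Whyburn closed} if there is no $B\subset A$ with $|\overline B\setminus A|=1$. Such a set is sequentially closed, and $X$ is weakly Whyburn exactly when all its Whyburn closed subsets are closed.

Our Boolean algebras are subalgebras of $\mathcal P(\omega)$ that contain the finite sets. Thus their Stone spaces $X=\St(\B)$ are compactifications of $\omega$. We write $X^*=X\setminus\omega$.

Fix infinite sets $T_\alpha\subset\omega$, for $\alpha<\tow$, that are strictly increasing modulo finite and such that every infinite subset of $\omega$ has infinite intersection with one of them. Let $\B_0$ be the algebra generated by these sets and the finite sets. Then $W=\St(\B_0)$ is the compactification of Franklin and Rajagopalan \cite{fr}. For $B\in\B_0$ we denote the closure of $B$ in $W$ by $\widehat B$.

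For $\alpha\leq\tow$, let $w_\alpha$ be the free ultrafilter of $\B_0$ that contains $T_\gamma$ exactly when $\gamma\geq\alpha$. The map $\alpha\mapsto w_\alpha$ is a homeomorphism of $\tow+1$ onto $W^*$. The point $w_\alpha$ has countable character in $W$ unless $\alpha$ is a limit of uncountable cofinality. If $d\subset\omega$ is infinite and $\alpha$ is least with $d\cap T_\alpha$ infinite, then $d\cap T_\alpha$ converges to $w_\alpha$. Hence $W$ is sequentially compact, and no sequence in $W\setminus\{w_\tow\}$ converges to $w_\tow$.

Let $S=\{\lambda<\tow:\cf\lambda=\omega\}$. For each $\lambda\in S$ fix a \emph{ladder} $\lambda_0<\lambda_1<\cdots$ cofinal in $\lambda$, and put
$$
D^\lambda_n=\bigl(T_\lambda\cap(T_{\lambda_n}\cup\{n\})\bigr)\setminus\bigcup_{j<n}D^\lambda_j.
$$
The clopen sets $\widehat{D^\lambda_n}$ partition $\widehat{T_\lambda}\setminus\{w_\lambda\}$, so each neighborhood of $w_\lambda$ contains almost all of them. For $n>0$, we have $w_\alpha\in\widehat{D^\lambda_n}$ if and only if $\lambda_{n-1}<\alpha\leq\lambda_n$.

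Call $G\subset T_\lambda$ \emph{$\lambda$-local} if $G\cap D^\lambda_n\in\B_0$ for all $n$. Adjoining such a set to $\B_0$ splits at most the point $w_\lambda$:
\begin{equation}\label{local}
\text{if $G$ is $\lambda$-local and $w\in W\setminus\{w_\lambda\}$, then $G\cap V\in\B_0$ for some $V\in w$.}
\end{equation}
Indeed, we can take for $V$ either $\omega\setminus T_\lambda$ or one of the sets $D^\lambda_n$.

\begin{defi}
A \emph{resolution} is a space $X=\St(\B)$, where $\B$ is generated by $\B_0\cup\bigcup_{\lambda\in S}\G_\lambda$ and each $\G_\lambda$ is a family of $\lambda$-local sets. We write $\pi:X\to W$ for the restriction map, and $Y_\alpha=\pi^{-1}(w_\alpha)$.
\end{defi}

\begin{lemma}\label{lemma-fibers}
Let $X$ be a resolution.
\begin{enumerate}
\item The fibers of $\pi$ other than the $Y_\lambda$ with $\lambda\in S$ are singletons. The points of $Y_\lambda$ are separated by $\G_\lambda$.
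\item Suppose that $\pi(x_m)\to w$. If $w=w_\lambda$ with $\lambda\in S$, suppose also that each $G\in\G_\lambda$ belongs to almost all $x_m$ or to only finitely many. Then $(x_m)$ converges.
\item Let $\infty$ be the only point of $Y_\tow$. No sequence in $X\setminus\{\infty\}$ converges to $\infty$.
\item If $X$ is sequentially compact, $A$ is sequentially closed and $\infty\in\overline A\setminus A$, then $\{\alpha<\tow:A\cap Y_\alpha\neq\emptyset\}$ is unbounded in $\tow$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from \eqref{local}, and (3) follows by projecting to $W$. For (4), let $\beta<\tow$. The set $A\setminus\overline{T_\beta}$ is infinite, so it contains a convergent sequence of distinct points. The limit lies in $A$, and in some $Y_\alpha$ with $\beta<\alpha<\tow$.
\end{proof}

\begin{lemma}\label{lemma-core}
Let $L$ be compact, zero-dimensional and sequentially compact. Let $M\subset L$ be such that $L\setminus M$ is the union of a disjoint family of clopen sets. If $A\subset L$ is sequentially closed, then $M\cap\overline A=\overline{M\cap A}$.
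\end{lemma}
\begin{proof}
Suppose that $x\in M\cap\overline A$ has a clopen neighborhood $U$ that misses $M\cap A$. Then $A\cap U$ meets infinitely many members of the family. Choose a convergent sequence of points of $A\cap U$ from distinct members. Its limit is in $U\cap M\cap A$, a contradiction. The other inclusion holds because $M$ is closed.
\end{proof}

A \emph{$\lambda$-comb} is a function $E$ with infinite domain $\dom E\subset\omega$ such that each \emph{tooth} $E(n)$ is a non-empty clopen subset of $\widehat{D^\lambda_n}$. Let $U_E=\omega\cap\bigcup_nE(n)$. Number the teeth in increasing order of $n$, and let $\varphi_E:U_E\to\omega$ take the value $j$ on the $j$-th tooth. Then $\varphi_E^{-1}[B]$ is $\lambda$-local for every $B\subset\omega$.

Suppose that $X=\St(\B)$ is a resolution and that $\B$ is closed under $\varphi_E^{-1}$. Then $\varphi_E$ extends to the continuous surjection
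$$
\varphi_E:\overline{U_E}\to X,\qquad \varphi_E(x)=\{B\in\B:\varphi_E^{-1}[B]\in x\}.
$$
It sends the $\pi$-preimage of the $j$-th tooth to $j$. The rest of its domain is $\overline{U_E}\cap Y_\lambda$, which is sent into $X^*$.

Both of our counterexamples rest on the following criterion.

\begin{propo}\label{criterion}
Let $X=\St(\B)$ be a sequentially compact resolution, and let $\E$ be a family of combs such that $\B$ is closed under $\varphi_E^{-1}$ for all $E\in\E$. Assume the following.
\begin{enumerate}[label=(\roman*)]
\item If $E\in\E$ and $y\in X^*$ is not the limit of a sequence from $\omega$, then $\varphi_E^{-1}(y)$ is a singleton.
\item For every club $C\subset\tow$ there is $E\in\E$ almost all of whose teeth meet $\{w_\alpha:\alpha\in C\}$.
\end{enumerate}
Then $X$ is not weakly Whyburn.
\end{propo}
\begin{proof}
Define $N_0=\{\infty\}$, $N_{k+1}=\bigcup_{E\in\E}\varphi_E^{-1}[N_k]$ and $N=\bigcup_kN_k$. Each $\varphi_E$ is continuous, has an open domain and maps $U_E$ into $\omega$. So, by induction on $k$, the points of $N_k$ lie in $X^*$ and are not limits of sequences from $\omega$. In particular, (i) applies to them.

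We prove by induction on $k$ that if $F\subset X$ is closed and $x\in F\cap N_k$ is not isolated in $F$, then $F\cap N\neq\{x\}$.

Let $k=0$, so that $x=\infty$. The set $C=\{\alpha<\tow:F\cap Y_\alpha\neq\emptyset\}$ is closed in $\tow$. It is unbounded by Lemma \ref{lemma-fibers}(3) and (4), applied to $F\setminus\{\infty\}$. Take $E$ as in (ii). The compact set $\varphi_E[F\cap\overline{U_E}]$ contains almost all of $\omega$, so it contains $\infty$. Thus $F\cap\overline{U_E}$ meets $N_1$, while $\infty\notin\overline{U_E}$.

Now suppose that $y=\varphi_E(x)\in N_k$, and put $F'=\varphi_E[F\cap\overline{U_E}]$. Since $x$ is the only preimage of $y$, the point $y$ is not isolated in $F'$. By the inductive hypothesis there is $y'\in F'\cap N$ with $y'\neq y$. Its preimage is a point of $F\cap N$ other than $x$.

Finally, $A=X\setminus N$ is dense and not closed. If $B\subset A$ and $\overline B\setminus A=\{x\}$, then $x$ is not isolated in $\overline B$ and $\overline B\cap N=\{x\}$, which we have just excluded.
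\end{proof}

\section{Proof of Theorems \ref{thm-zfc} and \ref{thm-countable}}\label{section-zfc}

We work in $\mathrm{ZFC}$, with arbitrary ladders. We will choose a family $\E_\lambda$ of $\lambda$-combs for each $\lambda\in S$. Given these families, put $\E=\bigcup_\lambda\E_\lambda$ and let $\B_{k+1}$ be the algebra generated by
$$
\B_0\cup\{\varphi_E^{-1}[B]:E\in\E,\ B\in\B_k\}.
$$
These algebras increase with $k$, and their union $\B$ is closed under every $\varphi_E^{-1}$. The spaces $X_k=\St(\B_k)$ and $X=\St(\B)$ are resolutions. An infinite set $d\subset\omega$ is \emph{convergent} if it converges in $X$, that is, if no member of $\B$ splits it.

A \emph{$\lambda$-selector} is a function $z$ with infinite domain $\dom z\subset\omega$ such that $z(n)\in\widehat{D^\lambda_n}$. Let $E$ be a $\lambda$-comb. Let $F$ be a $\lambda$-comb or a $\lambda$-selector, the values of a selector being read as singletons. We say that
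\begin{itemize}
\item $F$ \emph{misses} $E$ if $F(n)\cap E(n)=\emptyset$ for almost all $n\in\dom F\cap\dom E$;
\item $F$ is \emph{inside} $E$ if $n\in\dom E$ and $F(n)\subset E(n)$ for almost all $n\in\dom F$.
\end{itemize}
In the second case, $\tr_E(F)$ is the infinite set of those $j$ such that the $j$-th element of $\dom E$ belongs to $\dom F$.

\begin{propo}\label{construction}
There are well-ordered families $\E_\lambda$ such that the following hold for every $\lambda\in S$.
\begin{enumerate}[label=(\alph*)]
\item If $E$ comes before $E'$ in $\E_\lambda$, then either $E'$ misses $E$, or $E'$ is inside $E$ and $\tr_E(E')$ is convergent.
\item Every $\lambda$-selector has a restriction $z$ to an infinite set such that, for each $E\in\E_\lambda$, either $z$ misses $E$, or $z$ is inside $E$ and $\tr_E(z)$ is convergent.
\item Let $a\subset\omega$ be infinite. For $n\in a$, let $C_n\subset\widehat{D^\lambda_n}\setminus\omega$ be a countably infinite set of points of countable character in $W$. Then there is $E\in\E_\lambda$ with $\dom E\subset a$ and $E(n)\cap C_n\neq\emptyset$ for all $n\in\dom E$.
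\end{enumerate}
\end{propo}
\begin{proof}
By the base tree theorem of Balcar, Pelant and Simon \cite{bps}, there is a family $\T\subset[\omega]^\omega$ with the following properties. Every infinite set almost contains a member of $\T$. Any two members are almost disjoint or comparable under $\subset^*$. Finally, $(\T,\supset^*)$ is a tree of height $\dis$. We call the members of $\T$ \emph{nodes}.

Since $|W|\leq\cont$, we can list all instances of (b) and (c) in order type $\cont$. At stage $\xi<\cont$ we deal with the $\xi$-th instance. We will declare fewer than $\dis$ selectors \emph{protected} and add at most one comb to $\E$. The combs are ordered by their stages. Each of these objects will be attached to a node that almost contains its domain. This node will be \emph{fresh} at stage $\xi$, meaning that it does not almost contain any node used at an earlier stage. Two facts hold at stage $\xi$.
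\begin{enumerate}[label=(F\arabic*)]
\item Every infinite set almost contains a fresh node.
\item If $r$ is fresh, then fewer than $\dis$ objects from earlier stages have a domain that meets $r$ in an infinite set.
\end{enumerate}
For (F1), note that fewer than $\cont$ nodes have been used; if $\dis=\cont$, this follows from the regularity of $\dis$. The given set almost contains $\cont$ pairwise almost disjoint nodes, and each used node is almost contained in at most one of them. For (F2), an object of that kind is attached to one of the fewer than $\dis$ predecessors of $r$. Each node is used in at most one stage, so it carries fewer than $\dis$ objects. Now use again that $\dis$ is regular.

\medskip
\noindent\emph{Settling a sequence.} Fix the stage $\xi$. Let $y$ be a one-to-one function into $W$, defined on almost all of an infinite set $a\subset\omega$. Finite changes of $y$ will be ignored. Say that $y$ is \emph{settled on $a$} if $(y(m))_{m\in a}$ converges in $W$ and, in case the limit is $w_\lambda$ with $\lambda\in S$, the following also hold:
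\begin{itemize}
\item $y[a]$ is, up to a finite set, the range of a $\lambda$-selector $s_y$;
\item $\dom s_y$ is almost contained in a fresh node;
\item for each $E\in\E_\lambda$ from an earlier stage, $s_y$ misses $E$ or is inside $E$.
\end{itemize}
By (F2), $s_y$ is inside fewer than $\dis$ of these combs. For each such $E$ define the \emph{derived sequence} $y_E$ by letting $y_E(m)=j$ if $y(m)$ is in the $j$-th tooth of $E$. This is again a one-to-one function on almost all of $a$. Its values are in $\omega$, and $y_E[a]=^*\tr_E(s_y)$.

If $y$ is settled on $a$, then it is settled on every infinite $a'\subset^*a$, with the same derived sequences. Moreover, $y$ can always be settled on some infinite subset of $a$. To see this, first make $y$ converge. If the limit is $w_\lambda$ with $\lambda\in S$, thin it out to a selector, and use (F1) to shrink the domain of the selector into a fresh node. By (F2), fewer than $\dis$ earlier combs remain relevant, and by distributivity one more shrinking decides all of them.

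It follows that fewer than $\dis$ sequences can be settled simultaneously on an infinite subset of $a$. So we can settle $y$, then all sequences derived from it, then all sequences derived from those, and so on. After $\omega$ steps we take a pseudointersection. Since $\dis$ is regular and uncountable, this proves:
\begin{enumerate}[label=(F\arabic*),start=3]
\item There are an infinite $a'\subset a$ and a family $\Y$ of fewer than $\dis$ sequences settled on $a'$, consisting of $y$ and of all sequences obtained from $y$ by repeated derivation.
\end{enumerate}

\medskip
\noindent\emph{An instance of} (b). Apply (F3) to the given selector $z$. Protect $s_y$ for every $y\in\Y$ for which it is defined, and attach it to a fresh node as in the definition of being settled. In particular, $z\restriction a'$ is protected. No comb is added.

\medskip
\noindent\emph{An instance of} (c). Shrinking $a$, we may assume that it is contained in a fresh node $r$. By (F2) and $\dis\leq\bou$, we can choose $z(n)\in C_n$ for $n\in a$ so that $z$ agrees only finitely often with each $\lambda$-selector protected so far. Apply (F3) to $z$. Protect and attach $s_y$ as before for $y\in\Y\setminus\{z\}$, but do not protect $z$. The newly protected selectors have values in $\omega$, so they never agree with $z$.

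For $n\in a'$ choose a clopen neighborhood $E'(n)\subset\widehat{D^\lambda_n}$ of $z(n)$ in such a way that
\begin{itemize}
\item every $\lambda$-selector protected at this stage or earlier misses $E'$;
\item if $E\in\E_\lambda$ is from an earlier stage, then $E'$ is inside $E$ when $z\restriction a'$ is inside $E$, and $E'$ misses $E$ otherwise.
\end{itemize}
By (F2), fewer than $\bou$ of these requirements are not automatic. Each of them is met as soon as, for almost all $n$, $E'(n)$ lies in a certain neighborhood of $z(n)$. The points $z(n)$ have countable character, so a single dominating function meets them all. Add $E'$ to $\E_\lambda$ and attach it to $r$.

\medskip
\noindent\emph{Verification.} Clause (c) is clear. The traces that appear in (a) and (b) are, up to finite sets, of the form $y[a']$, where $y$ is a derived sequence from some stage and $a'$ is the set given by (F3) at that stage. So it is enough to show, by induction on $k$, that no member of $\B_k$ splits any such set $d=y[a']$.

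The set $d$ converges in $W$ to some $w_\alpha$, which gives the case $k=0$. Let $E\in\E_\lambda$ and $B\in\B_k$. If $\alpha\neq\lambda$, then $\varphi_E^{-1}[B]$ does not split $d$, by \eqref{local}. If $\alpha=\lambda$, then $s_y$ is protected. If $s_y$ misses $E$, then $d\cap U_E$ is finite. Otherwise $E$ comes from an earlier stage than $y$, and $s_y$ is inside $E$. In that case $d\subset^*U_E$ and $\varphi_E[d]=^*y_E[a']$. By the inductive hypothesis $B$ does not split $y_E[a']$, so $\varphi_E^{-1}[B]$ does not split $d$.
\end{proof}

Fix families as in Proposition \ref{construction}. For $E,E'\in\E_\lambda$ write $E\prec E'$ if $E$ comes before $E'$ and $E'$ is inside $E$. Two predecessors of the same comb cannot miss each other. Hence, by (a), $(\E_\lambda,\prec)$ is a tree in which incomparable combs miss each other.

Consider one of the spaces $X_{k+1}$ or $X$, and a point $x$ in its fiber $Y_\lambda$. Let
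$$
P(x)=\{E\in\E_\lambda:U_E\in x\}.
$$
For $E\in P(x)$, the formula of Section \ref{section-tower} defines a point $\varphi_E(x)$ of $X_k$ or of $X$, respectively, and $\varphi_E$ is continuous.

\begin{claim}\label{paths}
The set $P(x)$ is a chain closed under predecessors. If $E\prec E'$ are in $P(x)$, then $\varphi_E(x)$ is the limit of $\tr_E(E')$. Thus $x$ is determined by $P(x)$ if this chain has no largest element, and by the pair $(E,\varphi_E(x))$ if it has a largest element $E$.
\end{claim}
\begin{proof}
No finite union of sets $D^\lambda_n$ belongs to $x$. Such a union covers $U_E\cap U_{E'}$ if $E'$ misses $E$, and it covers $U_{E'}\setminus U_E$ if $E\prec E'$. This proves the first assertion. If $E\prec E'$ and $\tr_E(E')\subset^*B$, then such a union also covers $U_{E'}\setminus\varphi_E^{-1}[B]$, which proves the second. The last assertion follows from Lemma \ref{lemma-fibers}(1).
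\end{proof}

\begin{claim}\label{seqcomp}
The spaces $X_k$ and $X$ are sequentially compact.
\end{claim}
\begin{proof}
As $X$ is a closed subspace of $\prod_kX_k$, it suffices to treat the $X_k$. We know the result for $X_0=W$. Assume it for $X_k$, and let $(x_m)$ be a sequence in $X_{k+1}$. By Lemma \ref{lemma-fibers}(2), we may assume that $\pi(x_m)\to w_\lambda$ with $\lambda\in S$, and we only have to decide the sets $\varphi_E^{-1}[B]$ with $E\in\E_\lambda$ and $B\in\B_k$.

If infinitely many $x_m$ are outside $Y_\lambda$, we may assume that the points $\pi(x_m)$ form a $\lambda$-selector. The restriction given by (b) then decides all those sets.

So suppose that all $x_m$ are in $Y_\lambda$, and let $P_m=P(x_m)$. For fixed $m$, the sets $P_m\cap P_l$ are initial segments of the well-ordered set $P_m$. Every sequence of ordinals has a non-decreasing subsequence. Hence, by a diagonal argument, we may assume that $P_m\cap P_l\subset P_{l+1}$ whenever $m<l$. Now each comb belongs either to at most one $P_m$ or to almost all of them. The combs of the second kind form a chain $Q$. If $E\in Q$ is not the largest element of $Q$, then $\varphi_E(x_m)$ is eventually constant, by Claim \ref{paths}. If $Q$ has a largest element $E$, pass to a subsequence along which $\varphi_E(x_m)$ converges in $X_k$. All the required sets are then decided.
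\end{proof}

\begin{claim}\label{notww}
$X$ is not weakly Whyburn.
\end{claim}
\begin{proof}
We check the hypotheses of Proposition \ref{criterion}. Let $E\in\E_\lambda$, and suppose that $\varphi_E(x)=y\in X^*$ is not the limit of a sequence from $\omega$. Then $x\in Y_\lambda$. By Claim \ref{paths}, $E$ is the largest element of $P(x)$, and $x$ is determined by $E$ and $y$. This gives (i).

Given a club $C\subset\tow$, choose $\gamma_0<\gamma_1<\cdots$, each of them the supremum of a strictly increasing sequence from $C\cap S$. Let $\lambda=\sup_i\gamma_i$. Infinitely many of the open sets $\widehat{D^\lambda_n}$ contain some $w_{\gamma_i}$, and each of these contains infinitely many points $w_\alpha$ with $\alpha\in C\cap S$. Now (ii) follows from (c).
\end{proof}

It remains to establish the positive properties. Let $p_k:X\to X_k$ be the restriction map, and call $y\in X_k$ \emph{rigid} if $p_k^{-1}(y)$ is a singleton. An \emph{exit} from $A\subset X_k$ is a rigid point $y$ such that, for some closed set $F$ with $F\setminus A=\{y\}$, there is a thin sequence in $F\cap A$ converging to $y$.

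\begin{claim}\label{ordinal}
Let $A\subset X_k$ be sequentially closed and without exits. Let $L\subset X_k$ be closed, let $\theta$ be an ordinal, and let $f:L\to\theta+1$ be continuous. Assume that every set $A\cap f^{-1}(\alpha)$ is closed. Assume also that, when $\cf\alpha>\omega$, the fiber $f^{-1}(\alpha)$ is empty or consists of one rigid point. Then $A\cap L$ is closed.
\end{claim}
\begin{proof}
Otherwise, choose $x\in\overline{A\cap L}\setminus A$ with $\alpha=f(x)$ minimal. Let $U$ be a clopen neighborhood of $x$ in $L$ that misses $A\cap f^{-1}(\alpha)$ and satisfies $f[U]\subset\alpha+1$. Put $B=A\cap U$. Then $\alpha$ is a limit ordinal and $f[B]$ is a cofinal subset of $\alpha$. Choose $b_i\in B$, for $i<\cf\alpha$, so that the ordinals $f(b_i)$ increase strictly to $\alpha$.

If $\cf\alpha=\omega$, a subsequence of $(b_i)$ converges to a point of $A\cap U\cap f^{-1}(\alpha)$, which is impossible. If $\cf\alpha>\omega$, then $f^{-1}(\alpha)=\{x\}$ and $(b_i)$ is a thin sequence converging to $x$. The minimality of $\alpha$ gives $\overline B\setminus A=\{x\}$. So $x$ is an exit from $A$, a contradiction.
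\end{proof}

\begin{claim}\label{exits}
A sequentially closed subset of $X_k$ without exits is closed.
\end{claim}
\begin{proof}
We argue by induction on $k$. Let $A$ be such a set. It is enough to show that $A\cap Y_\lambda$ is closed for all $\lambda\in S$. Indeed, the other fibers $Y_\alpha$ consist of one rigid point, so Claim \ref{ordinal}, applied to the natural map $X_k^*\to\tow+1$, then shows that $A\cap X_k^*$ is closed. By Lemma \ref{lemma-core} with $M=X_k^*$, so is $A$.

In $X_0$ each $Y_\lambda$ is a singleton. So let $A\subset X_{k+1}$ and $x\in\overline{A\cap Y_\lambda}$. Enumerate $P(x)$ in increasing order as $\{E_i:i<\theta\}$, and put
$$
M=\{x'\in Y_\lambda:P(x')\subset P(x)\}.
$$
Then $Y_\lambda\setminus M$ is the disjoint union of the sets $\overline{U_E}\cap Y_\lambda$, where $E$ ranges over the minimal elements of $\E_\lambda\setminus P(x)$. By Lemma \ref{lemma-core}, $x\in\overline{A\cap M}$.

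Define $f:M\to\theta+1$ by letting $f(x')$ be the order type of $P(x')$. This map is continuous, because $f(x')>i$ if and only if $U_{E_i}\in x'$. We now apply Claim \ref{paths} both in $X_{k+1}$ and in $X$. If $\alpha$ is zero or a limit, then $f^{-1}(\alpha)$ is empty or consists of one rigid point. The fiber $f^{-1}(i+1)$ is embedded by $\varphi_{E_i}$ as a closed subspace of $X_k$, and a point of this fiber is rigid whenever its image is rigid. Therefore $\varphi_{E_i}[A\cap f^{-1}(i+1)]$ is sequentially closed and has no exits. It is closed by the inductive hypothesis, and hence so is $A\cap f^{-1}(i+1)$. By Claim \ref{ordinal}, $A\cap M$ is closed, and so $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zfc}]
In view of Claim \ref{notww}, we only need to show that $X$ is almost radial. Let $A\subset X$ contain the limits of all its convergent thin sequences. Then $A$ is sequentially closed, and by Claim \ref{seqcomp} so is each $p_k[A]$.

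Suppose that $y$ is an exit from $p_k[A]$, and let $x$ be its only preimage. Then $x\notin A$. Take a thin sequence in $p_k[A]$ converging to $y$ and lift its terms to $A$. Since $p_k$ is a closed map, the lifted sequence converges to $x$, and it is clearly thin. This is a contradiction. So $p_k[A]$ is closed, by Claim \ref{exits}.

Given $x\in\overline A$, we can therefore choose $x_k\in A$ with $p_k(x_k)=p_k(x)$. Then $x_k\to x$, and so $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-countable}]
A Whyburn closed subset of $X_k$ is sequentially closed and has no exits. By Claim \ref{exits}, each $X_k$ is weakly Whyburn.

Let $K$ be the one-point compactification of $\bigoplus_kX_k$, and let $A\subset K$ be non-closed. Either some $A\cap X_k$ is not closed, or $\overline A\setminus A$ consists only of the point at infinity. Thus $K$ is weakly Whyburn. But $K^\omega$ contains $\prod_kX_k$, and hence $X$, as a closed subspace.
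\end{proof}

\section{Products of two factors}\label{section-square}

In this section we assume $\diamondsuit^*$, which holds in the constructible universe. It says that there are countable families $\mathcal H_\lambda\subset\mathcal P(\lambda)$, for $\lambda<\omega_1$, such that for every $C\subset\omega_1$ we have $C\cap\lambda\in\mathcal H_\lambda$ for club many $\lambda$. It implies $\mathrm{CH}$, so $\tow=\omega_1$ and $S$ is the set of countable limit ordinals.

For $\lambda\in S$, choose the ladder so that each cofinal member of $\mathcal H_\lambda$ meets almost all of the intervals $(\lambda_{n-1},\lambda_n]$. Then the following holds.

\begin{quote}
$(\dagger)$ For every unbounded $C\subset\omega_1$ there is a club $\Delta\subset S$ such that, for each $\lambda\in\Delta$, the set $C$ meets $(\lambda_{n-1},\lambda_n]$ for almost all $n$.
\end{quote}

One comb for each $\lambda$ will now be enough, namely the one with teeth $\widehat{D^\lambda_{3n}}$. We denote its associated set and map by $U_\lambda$ and $\varphi_\lambda$, so that $\varphi_\lambda$ takes the value $n$ on $D^\lambda_{3n}$. For $i\in\{1,2\}$ put $V^i_\lambda=\bigcup_nD^\lambda_{3n+i}$. Call $B\subset\omega$ \emph{small} if $B\subset^*T_\alpha$ for some $\alpha<\omega_1$, and define
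$$
\psi^i_\lambda(B)=\begin{cases}
\varphi_\lambda^{-1}[B]&\text{if $B$ is small,}\\
\varphi_\lambda^{-1}[B]\cup V^i_\lambda&\text{otherwise.}
\end{cases}
$$
These sets are $\lambda$-local. Let $\A^i_0=\B_0$, and let $\A^i_{k+1}$ be generated by $\B_0$ and the sets $\psi^i_\lambda(B)$ with $\lambda\in S$ and $B\in\A^i_k$. Put $\A^i=\bigcup_k\A^i_k$ and $Z_i=\St(\A^i)$.

The role of $V^i_\lambda$ is to supply, in $Z_i$, a sequence converging to the copy of $\infty$ that lies over $w_\lambda$. The two factors use disjoint sets for this, so these sequences will be lost in the product.

Until the end of the proof of Claim \ref{factor}, fix $i$ and work in the resolution $Z_i$. The members of $\A^i$ that are not small form the ultrafilter $\infty$. Hence $\psi^i_\lambda$ is a Boolean homomorphism from $\A^i$ into the subsets of $U_\lambda\cup V^i_\lambda$. Its dual is a continuous map
$$
h_\lambda:\overline{U_\lambda\cup V^i_\lambda}\to Z_i
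$$
that sends $\overline{D^\lambda_{3n}}$ to $n$ and $\overline{D^\lambda_{3n+i}}$ to $\infty$. Let $Y'_\lambda=Y_\lambda\cap\overline{U_\lambda\cup V^i_\lambda}$. By Lemma \ref{lemma-fibers}(1), $h_\lambda$ embeds $Y'_\lambda$ as a closed subspace of $Z_i^*$. By the same lemma, $Y_\lambda\setminus Y'_\lambda$ consists of a single point $v_\lambda$, which is isolated in $Y_\lambda$.

\begin{claim}\label{seqcomp2}
$Z_i$ is sequentially compact.
\end{claim}
\begin{proof}
As before, it suffices to treat the spaces $\St(\A^i_k)$, by induction on $k$. Let $x_m\in\St(\A^i_{k+1})$ with $\pi(x_m)\to w_\lambda$ and $\lambda\in S$. If infinitely many $x_m$ do not contain $U_\lambda\cup V^i_\lambda$, these form a convergent subsequence, by Lemma \ref{lemma-fibers}(2). Otherwise, pass to a subsequence along which the ultrafilters $\{B\in\A^i_k:\psi^i_\lambda(B)\in x_m\}$ converge in $\St(\A^i_k)$, and apply the same lemma.
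\end{proof}

Let $h=\bigcup_{\lambda\in S}h_\lambda\restriction Y'_\lambda$, a partial map from $Z_i^*$ to itself. The \emph{depth} of $x\in Z_i^*$ is the largest $k$ for which $h^k(x)$ is defined. If there is no largest such $k$, the depth is infinite. The points of depth $0$ are $\infty$, the points $v_\lambda$, and the points over $w_\alpha$ with $\alpha$ zero or a successor. Points of this last kind have countable character.

\begin{claim}\label{depth}
Points of infinite depth have countable character in $Z_i$.
\end{claim}
\begin{proof}
For $x\in Y'_\lambda$ of infinite depth, define
$$
F_0(x)=Y'_\lambda,\qquad F_{k+1}(x)=Y'_\lambda\cap h_\lambda^{-1}[F_k(h(x))].
$$
By induction on $k$, each $F_k(x)$ is a closed $G_\delta$-set containing $x$. By \eqref{local} and induction again, all points of $F_k(x)$ have the same restriction to $\A^i_k$. So $\bigcap_kF_k(x)=\{x\}$.
\end{proof}

\begin{claim}\label{reach}
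Let $\lambda\in S$, and suppose that $a_n\in\overline{D^\lambda_n}$ for almost all $n$. Then every point of $Y_\lambda$ is the limit of a subsequence of $(a_n)$.
\end{claim}
\begin{proof}
All cluster points of $(a_n)$ lie in $Y_\lambda$, and $h_\lambda$ is one-to-one on $Y'_\lambda$. This gives the conclusion for $x\in Y_\lambda$ in the following three cases.
\begin{itemize}
\item If $x=v_\lambda$, then $a_{3n+3-i}\to x$.
\item If $h(x)=\infty$, then $a_{3n+i}\to x$.
\item If $h(x)$ is the limit of an increasing sequence $(n_j)$ from $\omega$, then $a_{3n_j}\to x$.
\end{itemize}
To see that these cases are exhaustive, we check that every $y\in Z_i^*\setminus\{\infty\}$ is the limit of a sequence from $\omega$. This is clear if $y$ has countable character. Otherwise $y$ has finite depth and lies in some $Y_\mu$ with $\mu\in S$. By induction on the depth, one of the three cases applies to $y$. Use it with a sequence of integers $a_n\in D^\mu_n$.
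\end{proof}

\begin{claim}\label{factor}
$Z_i$ is weakly Whyburn.
\end{claim}
\begin{proof}
Suppose that $A$ is Whyburn closed and $x\in\overline A\setminus A$. Since $A$ is sequentially closed, $x$ does not have countable character. So it has finite depth, and we choose the pair $(A,x)$ with this depth minimal. Either $x=\infty$ or $x\in Y_\lambda$ for some $\lambda\in S$.

Suppose that $x=\infty$. By Lemma \ref{lemma-fibers}(4), the set $C=\{\alpha<\omega_1:A\cap Y_\alpha\neq\emptyset\}$ is unbounded. Take $\Delta$ as in $(\dagger)$. For $\lambda\in\Delta$, the set $A$ meets almost all $\overline{D^\lambda_n}$, so $Y_\lambda\subset A$ by Claim \ref{reach}. Thus $B=\bigcup_{\lambda\in\Delta}Y_\lambda$ is a subset of $A$ with $\overline B=B\cup\{\infty\}$. This is a contradiction.

Suppose that $x\in Y_\lambda$. Lemma \ref{lemma-core}, with $L=\overline{T_\lambda}$ and $M=Y_\lambda$, gives $x\in\overline{A\cap Y_\lambda}$. Since $v_\lambda$ is isolated in $Y_\lambda$, we have $x\in Y'_\lambda$ and $x\in\overline{A\cap Y'_\lambda}$. The set $A'=h_\lambda[A\cap Y'_\lambda]$ is Whyburn closed in $Z_i$, and $h(x)\in\overline{A'}\setminus A'$. But $h(x)$ has smaller depth than $x$, again a contradiction.
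\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-square}]
Let $\A$ be the algebra generated by $\A^1\cup\A^2$. Then $Z=\St(\A)$ is a resolution and embeds as a closed subspace of $Z_1\times Z_2$. In particular, it is sequentially compact. For $\lambda\in S$, $i\in\{1,2\}$ and $B\in\A^i$ we have
$$
U_\lambda=\psi^1_\lambda(\omega)\cap\psi^2_\lambda(\omega)\in\A
\qquad\text{and}\qquad
\varphi_\lambda^{-1}[B]=\psi^i_\lambda(B)\cap U_\lambda.
$$
Hence $\A$ is closed under $\varphi_\lambda^{-1}$. The same equalities and Lemma \ref{lemma-fibers}(1) show that, in $Z$, the map $\varphi_\lambda$ is one-to-one on $\overline{U_\lambda}\cap Y_\lambda$. So condition (i) of Proposition \ref{criterion} holds for our combs, and condition (ii) follows from $(\dagger)$.

Therefore $Z$ is not weakly Whyburn, and neither is $Z_1\times Z_2$. By Claim \ref{factor}, the space $K=Z_1\oplus Z_2$ is as required.
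\end{proof}

\section{Concluding remarks and questions}

The space of Theorem \ref{thm-zfc} has uncountable tightness, since $X^*$ maps onto $\tow+1$. This cannot be avoided in $\mathrm{ZFC}$ if $\mathrm{PFA}$ is consistent. Indeed, Balogh \cite{balogh} proved that under $\mathrm{PFA}$ compact spaces of countable tightness are sequential, and hence weakly Whyburn.

Question \ref{main-question} is the analogue of the problem of Gerlits and Nagy on the product of two compact pseudoradial spaces; see \cite{barriga-dow} for results on that problem. Our example does not settle it. When $\cont\leq\omega_2$, all compact, sequentially compact spaces are pseudoradial \cite{juhasz-sz}, and so $Z_1\times Z_2$ is pseudoradial.

Section \ref{section-square} uses only $\tow=\omega_1$ and $(\dagger)$. The failure of the weak Whyburn property in the product needs just one good ordinal $\lambda$ for each club, and Section \ref{section-zfc} provides a substitute for this in $\mathrm{ZFC}$. In contrast, the proof of Claim \ref{factor} needs a whole club of good ordinals, and we have no substitute for that.

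\begin{ques}
Are there, in $\mathrm{ZFC}$, two compact weakly Whyburn spaces whose product is not weakly Whyburn? Do such spaces exist under $\mathrm{CH}$, or under $\mathrm{PFA}$?
\end{ques}

\end{document}
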